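\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\wh}{\widehat}
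\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ssg}{\mathrm{sup}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\prin}{Pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Pro-$p$-Iwahori cohomology of principal series]{The pro-$p$-Iwahori cohomology of mod-$p$ principal series for split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group over a $p$-adic field $F$, let $I_1$ be a pro-$p$-Iwahori subgroup, and let $\pi$ be a mod-$p$ principal series of $G$. In every degree $i$ we decompose the Hecke module $\rH^i(I_1,\pi)$ into modules induced from supersingular modules of Levi subgroups. The decomposition always holds after semisimplification, and it is a direct sum if $i<[F:\qp]$ or if $\pi$ is in general position. For $i=1$ and $p\geq5$ we give bases and explicit Hecke operators for all the summands. This extends a theorem of Kozio\l{} from $\mathrm{GL}_n$ to all root systems.
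\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an extension of $\qp$ of finite degree $d$, let $G$ be the group of $F$-points of a split connected reductive group, and let $I_1\subset G$ be a pro-$p$-Iwahori subgroup. Over an algebraically closed field $C$ of characteristic $p$, taking $I_1$-invariants is not an exact functor. A comparison between smooth representations and modules over the pro-$p$-Iwahori--Hecke algebra $\cH$ must therefore take all the modules $\rH^i(I_1,\pi)$ into account, as Schneider's derived equivalence \cite{Sch} does. The basic case is that of a principal series $\pi=\ind_B^G(\chi)$, where $\chi$ is a smooth character of a split maximal torus $T\subset B$.

In degree $0$ one obtains the module parabolically induced from $\chi$ \cite{OV}. Degree $1$ was treated by Breuil--Pa\v{s}k\={u}nas \cite{BP} for $\mathrm{GL}_2$, and by Kozio\l{} \cite{Koz1} for $\mathrm{GL}_n$ with $p\geq3$. Kozio\l{} filters $\rH^1$ by the heights of the positive roots. His main theorem says that the graded pieces of height at least $2$ split off and are induced from supersingular modules. For other root systems he determined the pieces of height $0$ and $1$ and left the others open, one obstacle being the abelianization of the groups $I_1\cap w^{-1}Bw$. His later paper \cite{Koz2} gives a Poincar\'e duality for principal series, and computes all degrees for $\mathrm{GL}_2(\qp)$ and $\mathrm{SL}_2(\qp)$ with $p\geq 5$.

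Our first result applies to every split group, every prime and every degree. For a standard Levi subgroup $M$, let $\ind_M$ denote parabolic induction of Hecke modules, let $W_0^M$ be the set of minimal coset representatives in the Weyl group $W_0$, and put
$$S^j_M(\chi):=\text{the largest supersingular submodule of }\rH^j\big(I_1\cap M,\ind_{B\cap M}^M(\chi)\big).$$
Let $\varepsilon$ be the mod-$p$ cyclotomic character of $F^\times$ and $\rho$ the half-sum of the positive roots. For $w\in W_0$ set $\chi*w:=\chi^w\cdot\big(\varepsilon\circ(\rho-w^{-1}\rho)\big)$. We call $\chi$ \emph{generic} if $\chi\circ\beta^\vee\neq\varepsilon^{\langle\rho,\beta^\vee\rangle-1}$ for every root $\beta$.

\begin{thm*}[Theorems \ref{main} and \ref{low}]\hfill
\begin{enumerate}[(a)]
\item For all $\chi$ and $i$, the module $\rH^i(I_1,\ind_B^G(\chi))$ has the same semisimplification as
\begin{equation}\label{eis}
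\bigoplus_M\ \bigoplus_{v\in W_0^M}\ind_M\big(S_M^{\,i-d\ell(v)}(\chi*v)\big).
\end{equation}
\item If $\chi$ is generic, then $\rH^i(I_1,\ind_B^G(\chi))\cong\bigoplus_M\ind_M(\fn^i_M)$, where $\fn_M^i$ is a supersingular module filtered by the $S_M^{\,i-d\ell(v)}(\chi*v)$. If moreover, for each $M$, the $\chi*v$ have distinct restrictions to the center of $M$, then $\rH^i(I_1,\ind_B^G(\chi))$ is isomorphic to \eqref{eis}.
\item For all $\chi$ and all $i\leq d$,
$$\rH^i\big(I_1,\ind_B^G(\chi)\big)\cong\prin^i(\chi)\oplus\bigoplus_{M\neq T}\ind_M\big(S_M^i(\chi)\big).$$
For $i<d$ the module $\prin^i(\chi)$ is a direct sum of copies of $\ind_T(\chi)$. For $i=d$ it contains such a sum, and the quotient has one summand for each simple root, induced from a two-dimensional module.
\end{enumerate}
\end{thm*}

Proposition \ref{charformula} complements this with a character formula. It expresses the composition factors of $S_M^j(\chi)$ over the affine Hecke algebra through the torus weights in the cohomology of the groups $B\cap wI_1w^{-1}$ and their analogues for Levi subgroups. We do not compute these weights for $j\geq2$.

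In degree one we determine the modules themselves. Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, positive roots and simple roots, and let $f$ be the residue degree of $F$. For $\beta\in\Phi^+$, let $M_\beta$ be the smallest standard Levi subgroup having $\beta$ as a root. Put $k_w(\beta):=1$ if $w^{-1}(\beta)$ is negative and $k_w(\beta):=0$ otherwise, and
\begin{equation}\label{Wbeta}
\cW_\beta:=\{w\in W_0:\ k_w(\gamma)+k_w(\delta)=k_w(\beta)+1\text{ whenever }\beta=\gamma+\delta\text{ with }\gamma,\delta\in\Phi^+\}.
\end{equation}

\begin{thm*}[Theorem \ref{degone}]
Suppose that $p\geq5$, or that $p=3$ and $\Phi$ is simply laced. For every $\chi$,
$$\rH^1\big(I_1,\ind_B^G(\chi)\big)\cong\prin^1(\chi)\oplus\bigoplus_M\ind_M\big(S^1_M(\chi)\big),$$
where $M$ runs over the standard Levi subgroups with irreducible root system, those of semisimple rank one being omitted if $F=\qp$. The module $S_M^1(\chi)$ has a basis indexed by the triples $(\beta,w,r)$ with $M_\beta=M$, $w\in\cW_\beta$ in the Weyl group of $M$, and $0\leq r<f$. The Hecke operators act on this basis as in Lemma \ref{action}. If $F\neq\qp$, then $\prin^1(\chi)$ is a sum of copies of $\ind_T(\chi)$. If $F=\qp$, the extension defining $\prin^1(\chi)$ is nonsplit exactly when $\chi\circ\alpha^\vee=\varepsilon$ for some $\alpha\in\Pi$.
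\end{thm*}

For a long root $\beta$, the set $\cW_\beta$ indexes the edges with label $\beta$ in the quantum Bruhat graph of Brenti--Fomin--Postnikov (Lemma \ref{qbg}). In type $A$ the group $M_\beta$ determines $\beta$, and we recover the main theorem of \cite{Koz1}. In other types several roots contribute to one summand. The height filtration separates them under an explicit condition on $\chi$, but it can fail to split for $\mathrm{Sp}_4$ and $G_2$ (Proposition \ref{height}). So the decomposition that holds in general is indexed by Levi subgroups and not by roots.

Here is an outline of the proofs. Sections \ref{notation} and \ref{hecke} collect notation and the results of Abe, Ollivier and Vign\'eras that we use. In Section \ref{prinseries} we write the Hecke action in terms of restriction and corestriction, in the manner of Ollivier--Schneider \cite{OS}. As in \cite{Koz1}, we then apply the right adjoint of parabolic induction. Its value (Proposition \ref{rightadj}) is the Hecke-module counterpart of Hauseux's computation of derived ordinary parts \cite{Hau1,Hau2} and of Heyer's geometrical lemma \cite{Hey}. It is what these results predict if the spectral sequence of \cite[Theorem 1.1]{Koz2} degenerates. We prove it directly, adapting the method of Emerton \cite{Eme} and Hauseux.

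The right adjoints do not suffice, because they kill some non-supersingular modules, for instance the trivial character. We show that such modules do not occur when $\chi$ is generic, and reach all $\chi$ by deforming through unramified twists. Section \ref{degreeone} treats degree one.

\section{Notation and Preliminaries}\label{notation}

\subsection{Basic notation}
The prime $p$ is arbitrary until Section \ref{degreeone}. We write $\fo$, $\varpi$, $k_F$ for the integers, a uniformizer and the residue field of $F$, with $\varpi=p$ if $F=\qp$, and $q=p^f=|k_F|$. Reduction is $y\mapsto\overline y$ and the Teichm\"uller lift is $x\mapsto[x]$. We fix an embedding $k_F\subset C$. The character $\varepsilon$ sends $x\in F^\times$ to the reduction of $\mathrm{N}_{F/\qp}(x)\,|\mathrm{N}_{F/\qp}(x)|_p$.

Let $B=TU$, with opposite $B^-=TU^-$. Let $T_0$ be the maximal compact subgroup of $T$, let $T_1$ be its pro-$p$-Sylow subgroup, and let $\cN$ be the normalizer of $T$. All Levi subgroups are standard. To such an $M$ we attach $\Phi_M$, $\Pi_M$, the Weyl group $W_{M,0}$, the center $Z_M$, the groups $B_M:=B\cap M$ and $I_M:=I_1\cap M$, and the unipotent radicals $N\subset U$ and $N^-\subset U^-$. Thus $W_0^M=\{v\in W_0:v(\Pi_M)\subset\Phi^+\}$. Everything we prove for $G$ also applies to $M$.

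\subsection{Affine roots and Weyl groups}
Fix a Chevalley system $(u_\alpha)_{\alpha\in\Phi}$. For $\gamma\neq\pm\delta$,
\begin{equation}\label{comm}
u_\delta(x)u_\gamma(y)u_\delta(x)^{-1}u_\gamma(y)^{-1}=\prod_{j,k>0}u_{j\delta+k\gamma}(c_{\delta,\gamma;j,k}\,x^jy^k),
\end{equation}
the product being over the roots $j\delta+k\gamma$ in a fixed order. The constants lie in $\{\pm1,\pm2,\pm3\}$, and in $\{\pm1\}$ if $\Phi$ is simply laced.

An affine root $\ba=(\alpha,k)$ is the function $\alpha+k$ on the standard apartment. We call $\alpha$ its gradient and always denote it by the corresponding light letter. Put $u_\ba(x):=u_\alpha(\varpi^kx)$ and $U_\ba:=u_\ba(\fo)$, so that $nU_\ba n^{-1}=U_{n(\ba)}$ for $n\in\cN$. Let $\cC$ be the chamber on which $0<\alpha<1$ for all $\alpha\in\Phi^+$, and $\Pi_\aff$ the corresponding set of simple affine roots. The group $I_1$ is generated by $T_1$ and the $U_\ba$ with $\ba$ positive on $\cC$. Its normalizer in $\cN$ is denoted $\widetilde\Omega$.

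Let $\varphi_\ba:\mathrm{SL}_2(F)\to G$ be the homomorphism restricting to $u_\ba$ and $u_{-\ba}$ on the upper and lower unipotent matrices, and put $\wh s_\ba:=\varphi_\ba\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Multiplying these elements along reduced words gives lifts $\wh w\in\cN$ of the $w\in W_0$. We put $\chi^w(t):=\chi(\wh wt\wh w^{-1})$. Then $\chi\mapsto\chi*w$ is a right action of $W_0$, and its restriction to $W_{M,0}$ is the analogous action for $M$.

For a closed subgroup $H\subset G$ and $g\in G$ we write
$$H_g:=H\cap gI_1g^{-1},$$
and we abbreviate $(B_M)_g$ to $B_{M,g}$.

\subsection{Group cohomology}\label{coh}
We write $\rH^i(\Gamma)$ for continuous cohomology with trivial coefficients $C$, and $g_*$ for the conjugation map $\rH^i(\Gamma)\to\rH^i(g\Gamma g^{-1})$. For compact $p$-adic analytic groups these spaces are finite-dimensional. For a decreasing sequence of compact groups we have
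\begin{equation}\label{cont}
\rH^i\Big(\bigcap_k\Gamma_k\Big)=\varinjlim_k\rH^i(\Gamma_k).
\end{equation}

Let $N'\subset U^-$ be a subgroup which is the product of the root subgroups for a set of roots $\Sigma$, and put $D:=d|\Sigma|$. Every compact open subgroup $K\subset N'$ is a Poincar\'e group of dimension $D$, and corestriction is dual to restriction (\cite{Laz}, \cite[I.4.5]{Ser}). We use two consequences.
\begin{enumerate}[(C1)]
\item $\rH^j(K)=0$ for $j>D$. For $j<D$, the map $\cores:\rH^j(K')\to\rH^j(K)$ vanishes for all sufficiently small open $K'\subset K$.
\item Corestriction identifies the lines $\rH^D(K)$ with a single line $\cO$.
\end{enumerate}
An element $t\in T$ acts on $\cO$ by $\prod_{\alpha\in\Sigma}\varepsilon(\alpha(t))^{-1}$; see \cite[\S3.5]{Eme} and \cite[\S3.1]{Hau1}.

\section{Hecke algebras}\label{hecke}

\subsection{Definitions}
Let $\cH$ be the convolution algebra of compactly supported $I_1$-biinvariant functions $G\to C$, and $\T_g$ the characteristic function of $I_1gI_1$. All modules are finite-dimensional right modules, and $[\fm]$ denotes the class of $\fm$ in the Grothendieck group. The action on $\rH^i(I_1,\pi)$ is given by $x\cdot\T_g=\cores\circ g^{-1}_*\circ\res(x)$.

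By \cite{Vig1}, the algebra $\cH$ is generated by the $\T_{\wh s_\ba}$ with $\ba\in\Pi_\aff$ and the $\T_\omega$ with $\omega\in\widetilde\Omega$. The former satisfy the braid relations, and $\T_{\wh s_\ba}^2=\T_{\wh s_\ba}\sum_{x\in k_F^\times}\T_{\alpha^\vee([x])}$. Together with the $\T_t$ for $t\in T_0$ they generate a subalgebra $\cH_\aff$.

\subsection{Induction and its right adjoint}
We refer to \cite{Vig5,OV,Abe2} for the following. Let $\cH_M$ be the Hecke algebra of $(M,I_M)$. An element $m\in M\cap\cN$ is \emph{positive} if $m(I_1\cap N)m^{-1}\subset I_1$ and $m^{-1}(I_1\cap N^-)m\subset I_1$. The $\T^M_m$ with $m$ positive span a subalgebra $\cH_M^+$, which embeds in $\cH$ by $\T_m^M\mapsto\T_m$. The functor
\begin{equation}\label{indbasis}
\ind_M(\fn):=\fn\otimes_{\cH_M^+}\cH=\bigoplus_{v^{-1}\in W_0^M}\fn\otimes\T_{\wh v}
\end{equation}
is exact, fully faithful and transitive.

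Choose $z\in Z_M$ with $\val(\alpha(z))>0$ for all $\alpha\in\Phi^+\smallsetminus\Phi_M$. Then $\cH_M$ is obtained from $\cH_M^+$ by inverting the central element $\T_z^M$. The right adjoint $R_M$ of $\ind_M$ sends $\fm$ to the largest subspace on which $\T_z$ acts invertibly. It is exact and transitive.

\subsection{Simple modules}
We use the following known facts.
\begin{enumerate}[(H1)]
\item There is a set $\cZ$ of central elements of $\cH$ such that a simple module is supersingular if and only if $\cZ$ kills it \cite{Oll,Vig3}. A module is supersingular if its composition factors are; over $\cH_T$ every module is. Hence the largest supersingular submodule $\fm_\ssg$ of $\fm$ has a unique complement, which has no supersingular composition factor, and $\fm\mapsto\fm_\ssg$ is exact.

\item For a character $\zeta$ of $T_0/T_1$ put $\Pi_\zeta:=\{\ba\in\Pi_\aff:\zeta\circ\alpha^\vee|_{\fo^\times}=1\}$. The characters of $\cH_\aff$ correspond to the pairs $(\zeta,J)$ with $J\subset\Pi_\zeta$: the element $\T_t$ acts by $\zeta(t)^{-1}$, and $\T_{\wh s_\ba}$ acts by $-1$ if $\ba\in\Pi_\zeta\smallsetminus J$ and by $0$ otherwise. The character is called supersingular if the reflections in $J$, and those in $\Pi_\zeta\smallsetminus J$, generate finite groups. A simple supersingular $\cH$-module restricts to a sum of supersingular characters \cite{Oll,Vig3}.

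\item For a simple supersingular $\cH_M$-module $\sigma$, let $\Pi(\sigma)$ consist of $\Pi_M$ and the $\alpha\in\Pi$ orthogonal to $\Pi_M$ such that $\T^M_{\alpha^\vee(x)}$ acts trivially on $\sigma$ for all $x\in F^\times$. The composition factors of $\ind_M(\sigma)$ are modules $I(M,\sigma,L)$, indexed by the $L$ with $\Pi_M\subset\Pi_L\subset\Pi(\sigma)$. Every simple module arises from a unique triple, and it is supersingular if and only if $M=G$ \cite{Abe1}. We call it \emph{fully induced} if $\Pi(\sigma)=\Pi_M$. It then equals $\ind_M(\sigma)$.

\item If $L\subset L'$, then $R_{L'}(I(M,\sigma,L))$ is the simple $\cH_{L'}$-module attached to the same triple. Otherwise it is zero \cite[Theorem 5.20]{Abe2}.

\item Suppose $\Pi(\sigma)=\Pi$ and let $\fm=I(M,\sigma,G)$. For $\ba\in\Pi_\aff$ with $\alpha\notin\Phi_M$, the element $\T_{\wh s_\ba}$ kills $\fm$, and $\T_{\alpha^\vee(x)}$ acts trivially for $x\in\fo^\times$. If $\ind_{M'}(\sigma')$ is fully induced, then $\Ext^1_\cH(\fm,\ind_{M'}(\sigma'))$ is zero for $M'\neq M$, and is $\Ext^1_{\cH_M}(\sigma,\sigma')$ for $M'=M$ \cite[\S\S2, 3.1, 3.2]{Abe3}.
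\end{enumerate}

\section{Principal series}\label{prinseries}

Put $E^i(\chi):=\rH^i(I_1,\ind_B^G(\chi))$, and let $E_M^i(\chi)$ be the analogous $\cH_M$-module. Thus $S_M^i(\chi)=E_M^i(\chi)_\ssg$. These modules are zero for $i<0$.

\subsection{Hecke action}

\begin{lemma}\label{model}
The space $E^i(\chi)$ is identified with the space of functions $\phi$ on $G$ such that $\phi(g)\in\rH^i(B_g)$ and $\phi(bgk)=\chi(b)\,b_*\phi(g)$ for $b\in B$, $k\in I_1$. For $h\in G$,
\begin{equation}\label{heckeformula}
(\phi\cdot\T_h)(g)=\sum_{g'\in B_g\backslash gI_1h^{-1}I_1/I_1}\cores_{B_g\cap B_{g'}}^{B_g}\res^{B_{g'}}_{B_g\cap B_{g'}}\phi(g').
\end{equation}
\end{lemma}

\begin{proof}
Given a class $x$, restrict $g_*x\in\rH^i(gI_1g^{-1},\ind_B^G(\chi))$ to $B_g$ and apply the $B$-equivariant evaluation map $\ind_B^G(\chi)\to\chi$. As $\chi$ is trivial on the pro-$p$ group $B_g$, this gives an element $\phi(g)\in\rH^i(B_g)$. Since $G=\bigsqcup_wB\wh wI_1$, the Mackey decomposition and Shapiro's lemma show that $x\mapsto\phi$ is bijective. We have $g_*(x\cdot\T_h)=\cores\res\big((gh^{-1})_*x\big)$, and \eqref{heckeformula} is the double coset formula for the restriction of this class to $B_g$.
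\end{proof}

In particular, for $z\in Z_M$, the element $\T^M_z$ acts on $E_M^i(\chi)$ by the scalar $\chi(z)^{-1}$. For $n\in\cN$ and $x\in\rH^i(B_n)$, we write $[n,x]$ for the function supported on $BnI_1$ with value $x$ at $n$. The next lemma extends the cocycle formulas of \cite[\S4.1]{Koz1} to all degrees.

\begin{lemma}\label{Ts}
Let $n\in\cN$ have image $w\in W_0$, let $\ba\in\Pi_\aff$, and put $s:=\wh s_\ba$.
\begin{enumerate}[(a)]
\item For $\omega\in\widetilde\Omega$ we have $(\phi\cdot\T_\omega)(n)=\phi(n\omega^{-1})$.
\item If $w(\alpha)\in\Phi^+$, then $B_{ns^{-1}}$ is normal of index $q$ in $B_n$, and $(\phi\cdot\T_s)(n)=\cores\phi(ns^{-1})$.
\item If $w(\alpha)=-\delta$ with $\delta\in\Phi^+$, put $u(y):=nu_{-\ba}(y)n^{-1}$. Then $B_{ns^{-1}}=\bigsqcup_{y\in k_F}u([y])B_n$ and
$$(\phi\cdot\T_s)(n)=\res\phi(ns^{-1})+\sum_{y\in k_F^\times}u([y])_*\,\phi\big(\delta^\vee([y])n\big).$$
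\end{enumerate}
In particular, $[n,x]\cdot\T_s=[ns,\res x]$ if $w(\alpha)\in\Phi^+$.
\end{lemma}

\begin{proof}
Part (a) is clear from \eqref{heckeformula}. The only affine roots with different signs on $n\cC$ and $ns\cC$ are $\pm n(\ba)$, and $I_1\cap s^{-1}I_1s$ is normal in $I_1$. This gives the assertions about groups.

The set $nI_1s^{-1}I_1/I_1$ consists of the points $nu_\ba([x])s^{-1}I_1$ with $x\in k_F$. In case (b) they form one orbit under $nU_\ba n^{-1}\subset B_n$. In case (c) they are all fixed by $B_n\subset n(I_1\cap s^{-1}I_1s)n^{-1}$. For $x\neq0$, the identity
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}\begin{pmatrix}1&-x^{-1}\\0&1\end{pmatrix}$$
shows that the point indexed by $x$ is $u([y])\delta^\vee([y])nI_1$ with $y=x^{-1}$. Now apply \eqref{heckeformula}.
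\end{proof}

\begin{lemma}\label{kernel}
Let $\ba\in\Pi_\aff$ and $s=\wh s_\ba$. Suppose $\phi$ is fixed by $\T_{\alpha^\vee(x)}$ for all $x\in\fo^\times$. Then $\phi\cdot\T_s=0$ if and only if $\phi(n)=\res\phi(ns^{-1})$ for every $n\in\cN$ whose image $w$ satisfies $w(\alpha)\notin\Phi^+$.
\end{lemma}

\begin{proof}
For such $n$ we have $\phi(\delta^\vee([y])n)=\phi(n)$ by hypothesis. Lemma \ref{Ts} therefore gives
$$(\phi\cdot\T_s)(ns)=\cores\phi(n),\qquad(\phi\cdot\T_s)(n)=\res\phi(ns^{-1})-\phi(n)+\res\cores\phi(n).$$
Both implications follow, the converse because $\cores\circ\res=q=0$.
\end{proof}

\subsection{Right adjoint calculation}
Fix $M$. We have $G=\bigsqcup_{v\in W_0^M}B\wh vMI_1$. Fix also $v\in W_0^M$ and put
$$B':=\wh v^{-1}B\wh v,\qquad N':=B'\cap N^-,\qquad N'':=B'\cap N,\qquad Q:=B_M\ltimes N'.$$
Then $B'=N'B_MN''$. For $g\in M$, the Iwahori factorization $gI_1g^{-1}=N_g^-M_gN_g$ gives $B'_g=N'_gB_{M,g}N''_g$ and $Q_g=B_{M,g}\ltimes N'_g$.

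\begin{lemma}\label{cells}
Let $g\in M$ and $u\in N^-$, and let $v'\in W_0^M$ satisfy $\wh vug\in B\wh v'MI_1$. Then $v\leq v'$ in the Bruhat order, with equality if and only if $u\in N'N_g^-$.
\end{lemma}

\begin{proof}
Write $g\in B_M\wh wI_M$ with $w\in W_{M,0}$. Then $B\wh v\wh wU^-$ meets $B\wh w'I_1$ for some $w'\in v'W_{M,0}$. Since $\wh w'I_1\wh w'^{-1}\subset BB^-$, we have
$$B\wh w'I_1\subset BB^-\wh w'\subset\bigcup_{x\leq w'}B\wh xB^-.$$
The second inclusion follows from $BxB^-s\subset BxB^-\cup BxsB^-$ for simple reflections $s$. Hence $vw\leq w'$, and so $v\leq v'$ by \cite[Proposition 2.5.1]{BB}.

Suppose $v'=v$, so that $ug\in B'g_1I_1$ for some $g_1\in M$. By the Iwahori factorization we may write $ug=u'u_+bu_-g_1k$ with $u'\in N'$, $u_+\in N$, $b\in B_M$, $u_-\in N^-_{g_1}$ and $k\in I_M$. Then $u_+\in N\cap MN^-=\{1\}$. Comparing components in $M$ gives $g=bg_1k$, whence $u=u'\cdot bu_-b^{-1}\in N'N_g^-$. The converse is clear.
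\end{proof}

For $\phi\in E^i(\chi)$ put $\phi_v(g):=\wh v^{-1}_*\phi(\wh vg)\in\rH^i(B'_g)$. This function satisfies the conditions and the formula of Lemma \ref{model}, with $(B',\chi^v)$ in place of $(B,\chi)$.

\begin{lemma}\label{Tm}
Let $m$ be positive and $g\in M$. If $\phi$ vanishes on $B\wh v'MI_1$ for all $v'>v$, then
$$(\phi\cdot\T_m)_v(g)=\sum_{g'\in B_{M,g}\backslash gI_Mm^{-1}I_M/I_M}\cores_{B'_g\cap B'_{g'}}^{B'_g}\res\phi_v(g').$$
In each term, $B'_g\cap B'_{g'}=N'_{g'}(B_{M,g}\cap B_{M,g'})N''_g$.
\end{lemma}

\begin{proof}
For $g'\in gI_Mm^{-1}I_M$, positivity gives $N^-_{g'}\subset N^-_g$ and $N_{g'}\supset N_g$. This proves the last assertion. It also shows that the points of $gI_1m^{-1}I_1/I_1$ are the $ug'I_1$ with $u\in N_g^-$. By Lemma \ref{cells}, such a point contributes to \eqref{heckeformula} only if $u\in N'N^-_{g'}\cap N_g^-=N'_gN^-_{g'}$. It then lies in the $B'_g$-orbit of $g'I_1$.

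The group $N''_g$ fixes all the points $g'I_1$. Projecting from $MN^-$ to $M$, we see that $g'I_1$ and $g''I_1$ lie in one $B'_g$-orbit if and only if $g'I_M$ and $g''I_M$ lie in one $B_{M,g}$-orbit.
\end{proof}

\begin{propn}\label{rightadj}
The $\cH_M$-module $R_M(E^i(\chi))$ has a filtration whose graded pieces are the modules $E_M^{\,i-d\ell(v)}(\chi*v)$, for $v\in W_0^M$.
\end{propn}

\begin{proof}
Refine the Bruhat order on $W_0^M$ to a total order. Filter $E^i(\chi)$ by the subspaces of functions that vanish on $B\wh v'MI_1$ for all $v'$ after a given $v$. By Lemma \ref{Tm} this filtration is $\cH_M^+$-stable, and the action on the graded piece $V_v$ is given by the formula of that lemma. It suffices to construct an $\cH_M^+$-linear map $\kappa:V_v\to E_M^{\,i-D}(\chi*v)$, where $D:=d\ell(v)$, such that $\T_z$ is nilpotent on its kernel and cokernel.

\emph{Step 1: the map.} The roots of $N'$ are the negative roots which $v$ makes positive. There are $\ell(v)$ of them, and their sum is $v^{-1}\rho-\rho$. So $B_M$ acts on the line $\cO$ of Subsection \ref{coh} by $\varepsilon\circ(\rho-v^{-1}\rho)$. Fix a basis of $\cO$. Let $\Gamma\ltimes K\subset Q$ be an open pro-$p$ subgroup with $\Gamma\subset B_M$ and $K\subset N'$. By (C1), the Hochschild--Serre spectral sequence has an edge map
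$$e:\rH^i(\Gamma\ltimes K)\longrightarrow\rH^{i-D}(\Gamma,\rH^D(K))=\rH^{i-D}(\Gamma).$$
Put $\kappa(\phi)(g):=e(\res_{Q_g}\phi_v(g))$ for $g\in M$. This function transforms under $B_M$ by $\chi^v\otimes\cO=\chi*v$, so it lies in $E_M^{\,i-D}(\chi*v)$.

\emph{Step 2: equivariance.} Consider the term of $g'$ in Lemma \ref{Tm}. Since $B'_g=Q_g\,(B'_g\cap B'_{g'})$, the double coset formula gives
\begin{equation}\label{onecoset}
\res_{Q_g}\circ\cores^{B'_g}_{B'_g\cap B'_{g'}}=\cores^{Q_g}_{Q_g\cap Q_{g'}}\circ\res.
\end{equation}
Put $\Gamma:=B_{M,g}\cap B_{M,g'}$. After restriction to $Q_g$, the term is thus obtained by one restriction and two corestrictions along
$$B_{M,g'}\ltimes N'_{g'}\ \supset\ \Gamma\ltimes N'_{g'}\ \subset\ \Gamma\ltimes N'_g\ \subset\ B_{M,g}\ltimes N'_g.$$
Each of these maps comes from a morphism of Hochschild--Serre spectral sequences. (By Shapiro's lemma, a corestriction is induced by a map of coefficient modules.) On $E_2$ the first is restriction on the quotient group, the second is corestriction on the normal subgroup, and the third is corestriction on the quotient group. By (C2) the second is the identity on the top row. Applying $e$ therefore gives $\cores_\Gamma^{B_{M,g}}\res\kappa(\phi)(g')$. By \eqref{heckeformula} for $M$, we conclude that $\kappa(\phi\cdot\T_m)=\kappa(\phi)\cdot\T_m^M$.

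\emph{Step 3: nilpotence.} For $m=z^k$ the sum in Lemma \ref{Tm} has the single term $g'=z^{-k}g$. So $\T_z^k=\T_{z^k}$ preserves each summand of $V_v=\bigoplus_{w\in W_{M,0}}\rH^i(B'_{\wh w})$. On $\rH^i(B'_g)$ it acts, up to a nonzero scalar, by
$$\cores\circ z^{-k}_*\circ\res_{A_k},\qquad A_k:=B'_g\cap B'_{z^kg}=Q_g\cdot z^kN''_gz^{-k}.$$
By \eqref{onecoset}, the map $\res_{Q_g}$ intertwines this operator with $\tau^k$, where $\tau:=\cores\circ z_*^{-1}$ on $\rH^i(Q_g)$.

The groups $A_k$ decrease to $Q_g$, so we may apply \eqref{cont}. A class killed by $\res_{Q_g}$ is killed by some $\res_{A_k}$, hence by $\T_z^k$. A class $y\in\rH^i(Q_g)$ extends to a class $\tilde y$ on some $A_k$, and then $\tau^ky=\res_{Q_g}\cores z_*^{-k}\tilde y$ by \eqref{onecoset}. Our operators are thus nilpotent on the kernel and cokernel of $\res_{Q_g}$.

Finally, $z$ centralizes $B_{M,g}$. Hence $\tau$ acts on the term $\rH^a(B_{M,g},\rH^j(N'_g))$ of the spectral sequence through the endomorphism $\cores\circ z_*^{-1}$ of $\rH^j(N'_g)$. By (C1) this is nilpotent for $j<D$. The kernel and cokernel of $e$ are filtered by subquotients of these terms, so $\tau$ is nilpotent on them too.
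\end{proof}

\subsection{Levi filtration}
For $n\in\cN$ we have $B_n=B_{M,n}\ltimes N_n$, so inflation $\rH^i(B_{M,n})\to\rH^i(B_n)$ is injective. Define
$$\fil_ME^i(\chi):=\{\phi:\ \phi(n)\text{ is inflated from }B_{M,n}\text{ for all }n\in\cN\}.$$

\begin{propn}\label{inflation}
The space $\fil_ME^i(\chi)$ is an $\cH$-submodule, isomorphic to $\ind_M(E_M^i(\chi))$. For $L\subset M$, the isomorphism carries $\ind_M(\fil_LE_M^i(\chi))$ onto $\fil_LE^i(\chi)$.
\end{propn}

\begin{proof}
Send $\psi\in E_M^i(\chi)$ to the function supported on $BMI_1$ whose value at $g\in M$ is $\infl\psi(g)$. Take $v=1$ in Lemma \ref{Tm}. Then $B_g\cap B_{g'}=(B_{M,g}\cap B_{M,g'})\ltimes N_g$, so the restrictions and corestrictions there commute with inflation. Our map is therefore $\cH_M^+$-linear, and extends to an $\cH$-linear map $\ind_M(E_M^i(\chi))\to E^i(\chi)$.

Let $w\in W_{M,0}$ and $v^{-1}\in W_0^M$. Then $\ell(wv)=\ell(w)+\ell(v)$. Moreover $B_{M,\wh w\wh v}=B_{M,\wh w}$, because $v^{-1}$ preserves the signs of the roots of $M$. By the last assertion of Lemma \ref{Ts}, our map sends $[\wh w,x]\otimes\T_{\wh v}$ to $[\wh w\wh v,\infl x]$. Both claims now follow from \eqref{indbasis}.
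\end{proof}

\subsection{Generic characters}
We have $(\chi*w)\circ\alpha^\vee=(\chi\circ w(\alpha)^\vee)\,\varepsilon^{1-\langle\rho,w(\alpha)^\vee\rangle}$ for $\alpha\in\Pi$. So $\chi$ is generic if and only if $(\chi*w)\circ\alpha^\vee\neq1$ for all $w\in W_0$ and $\alpha\in\Pi$. In that case each $\chi*w$ is generic for each Levi subgroup.

\begin{lemma}\label{notriv}
Suppose that $\Phi':=\Phi\smallsetminus\Phi_M$ is orthogonal to $\Phi_M$, and that $\chi\circ\beta^\vee\neq1$ for some $\beta\in\Phi'$. Let $\phi\in E^i(\chi)$ be killed by $\T_{\wh s_\ba}$ and fixed by $\T_{\alpha^\vee(x)}$, for all $x\in\fo^\times$ and all $\ba\in\Pi_\aff$ with $\alpha\in\Phi'$. Then $\phi=0$.
\end{lemma}

\begin{proof}
Let $T'\subset Z_M$ be generated by the $\beta^\vee(F^\times)$ with $\beta\in\Phi'$. The elements $t\in T'$ with $\val(\beta(t))<0$ for all $\beta\in\Phi'\cap\Phi^+$ generate $T'$, so we can choose one with $\chi(t)\neq1$.

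Fix $n\in\cN$. A minimal gallery from $n\cC$ to $tn\cC$ gives an expression $tn=ns_1^{-1}\cdots s_l^{-1}t_0$. Here each $s_j$ is some $\wh s_\ba$ with $\alpha\in\Phi'$, and $t_0\in T'\cap T_0$, so that $\T_{t_0}$ fixes $\phi$. At each step of the gallery, an affine root with positive gradient changes from negative to positive. Lemma \ref{kernel} thus applies at every step, and gives $\phi(n)=\res\phi(tn)$. Iterating, we obtain
$$\phi(n)=\chi(t)^k\,t^k_*\res_{t^{-k}B_nt^k}\phi(n)\qquad(k\geq1).$$
Take $k=1$ and restrict to $B_{M,n}$, which $t$ centralizes. Since $\chi(t)\neq1$, the restriction of $\phi(n)$ to $B_{M,n}$ is zero. The groups $t^{-k}B_nt^k$ decrease to $B_{M,n}$, so by \eqref{cont} the right-hand side vanishes for large $k$.
\end{proof}

\begin{propn}\label{generic}
If $\chi$ is generic, then every composition factor of $E^i(\chi)$ is fully induced.
\end{propn}

\begin{proof}
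We use induction on $|\Pi|$, the case of a torus being trivial. Let $I(M,\sigma,L)$ be a composition factor with $L\neq G$. By (H4) and Proposition \ref{rightadj}, the simple $\cH_L$-module attached to $(M,\sigma,L)$ occurs in some $E_L^j(\chi*v)$. The induction hypothesis gives $\Pi(\sigma)\cap\Pi_L=\Pi_M$, that is, $L=M$. So $\sigma$ occurs in $E_M^j(\chi*v)$. If there were a root $\alpha\in\Pi(\sigma)\smallsetminus\Pi_M$, the action of $\alpha^\vee(F^\times)\subset Z_M$ would force $(\chi*v)\circ\alpha^\vee=1$. Hence our factor is fully induced.

It remains to exclude factors $I(M,\sigma,G)$ with $M\neq G$. Suppose that $\fm=I(M,\sigma,G)$ is the first such factor in an ascending composition series. We claim that $\Ext^1_\cH(\fm,\fm')=0$ for every fully induced $\fm'=\ind_{M'}(\sigma')$. By (H5) we may assume $M'=M$, and the group is then $\Ext^1_{\cH_M}(\sigma,\sigma')$. Take $\alpha\in\Pi\smallsetminus\Pi_M$. The central elements $\T^M_{\alpha^\vee(x)}$ all act trivially on $\sigma$, but they do not all act trivially on $\sigma'$. This proves the claim.

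The factors preceding $\fm$ are fully induced, so $\fm$ embeds in $E^i(\chi)$. By (H5), this contradicts Lemma \ref{notriv}.
\end{proof}

\subsection{The decomposition}
By analogy with the alternating sum in Alvis--Curtis duality, define
$$\Delta_G(\fm):=\sum_M(-1)^{|\Pi\smallsetminus\Pi_M|}\,[\ind_MR_M(\fm)].$$
This is additive in $\fm$. Transitivity and inclusion--exclusion give
\begin{equation}\label{mobius}
[\fm]=\sum_M\ind_M\big(\Delta_M(R_M(\fm))\big).
\end{equation}
By Propositions \ref{rightadj} and \ref{inflation},
\begin{equation}\label{delta}
\Delta_G(E^i(\chi))=\sum_M(-1)^{|\Pi\smallsetminus\Pi_M|}\sum_{v\in W_0^M}\big[\fil_ME^{\,i-d\ell(v)}(\chi*v)\big].
\end{equation}

\begin{propn}\label{deform}
For every $\chi$ we have $\Delta_G(E^i(\chi))=[S_G^i(\chi)]$.
\end{propn}

\begin{proof}
By (H3), the terms with $M\neq G$ have no supersingular factors. So it suffices to show that each non-supersingular simple module $\fm$ has coefficient $0$ in $\Delta_G(E^i(\chi))$.

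If $\fm'=\ind_L(\sigma)$ is fully induced, then by (H4) the module $\ind_MR_M(\fm')$ is $\fm'$ for $M\supset L$ and is $0$ otherwise. Hence $\Delta_G(\fm')=0$ unless $L=G$. With Proposition \ref{generic}, this settles the case of generic $\chi$.

Now let $\chi$ be arbitrary, and let $\xi$ vary in the torus $X:=\Hom(T/T_0,C^\times)$. The functions $\xi\mapsto\xi(\beta^\vee(\varpi))$ are nonconstant, so $\chi\xi$ is generic for all $\xi$ in a dense open subset of $X$. Collecting the terms of \eqref{delta} by sign, write $\Delta_G(E^i(\chi\xi))=[V^+_\xi]-[V^-_\xi]$. Evaluation at the $\wh w$ identifies $\fil_ME^j(\psi)$ with $\bigoplus_w\rH^j(B_{M,\wh w})$, which does not depend on $\psi$. So the modules $V_\xi^\pm$ live on fixed vector spaces. By \eqref{heckeformula}, their matrix coefficients are regular functions of $\xi$.

Let $h\in\cZ\cH$. It acts nilpotently on supersingular modules, so for generic $\chi\xi$ we have the identity of polynomials in $Y$
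$$\det(1-Yh\mid V_\xi^+)=\det(1-Yh\mid V_\xi^-).$$
By density it also holds for $\xi=1$. Some element of $\cZ$ acts on $\fm$ by a nonzero scalar. By the Jacobson density theorem, we may therefore choose $h\in\cZ\cH$ acting as $1$ on $\fm$ and as $0$ on all composition factors of $V_1^+\oplus V_1^-$ not isomorphic to $\fm$. The identity then says that $\fm$ has the same multiplicity in $V_1^+$ and in $V_1^-$.
\end{proof}

\begin{thm}\label{main}
Let $i\geq0$.
\begin{enumerate}[(a)]
\item For every $\chi$,
$$[E^i(\chi)]=\sum_M\sum_{v\in W_0^M}\big[\ind_M\big(S_M^{\,i-d\ell(v)}(\chi*v)\big)\big].$$
\item If $\chi$ is generic, then $E^i(\chi)\cong\bigoplus_M\ind_M(\fn_M^i)$, where $\fn_M^i:=R_M(E^i(\chi))_\ssg$. The module $\fn_M^i$ has a filtration with graded pieces $S_M^{\,i-d\ell(v)}(\chi*v)$, $v\in W_0^M$. This filtration splits if the characters $(\chi*v)|_{Z_M}$ are distinct.
\end{enumerate}
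\end{thm}

\begin{proof}
For (a), apply \eqref{mobius} to $E^i(\chi)$. Then use Proposition \ref{rightadj}, and Proposition \ref{deform} for each $M$.

For (b), the counits of adjunction give a morphism of exact functors
$$\bigoplus_M\ind_M\big(R_M(\fm)_\ssg\big)\longrightarrow\fm.$$
If $\fm=\ind_L(\sigma)$ is fully induced, then by (H4) only $M=L$ contributes, and we get a nonzero map between simple modules. By d\'evissage and Proposition \ref{generic}, the morphism is an isomorphism for $\fm=E^i(\chi)$. The filtration comes from Proposition \ref{rightadj}. The central elements $\T_z^M$, $z\in Z_M$, act on its graded pieces by $(\chi*v)(z)^{-1}$, which gives the last claim.
\end{proof}

\begin{rmk}
Genericity cannot be dropped from (b). Take $G=\mathrm{SL}_2(\qp)$ with $p\geq5$, $\Pi=\{\alpha\}$ and $\chi=\varepsilon\circ\alpha$. Then $\chi*s_\alpha=1\neq\chi$, so (b) would make $\ind_T(1)$ a summand of $E^1(\chi)$. But $\ind_T(1)=E^0(1)$ contains the trivial character, and $E^1(\chi)$ does not, by Lemma \ref{notriv}.
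\end{rmk}

In low degrees no hypothesis on $\chi$ is needed.

\begin{thm}\label{low}
Let $\chi$ be arbitrary, let $i\leq d$, and put $h_i:=\dim\rH^i(T_1)$. Then
$$E^i(\chi)=\prin^i(\chi)\oplus\bigoplus_{M\neq T}\ind_M\big(S_M^i(\chi)\big).$$
If $i<d$, then $\prin^i(\chi)\cong\ind_T(\chi)^{\oplus h_i}$. If $i=d$, there is an exact sequence
\begin{equation}\label{prseq}
0\longrightarrow\ind_T(\chi)^{\oplus h_d}\longrightarrow\prin^d(\chi)\longrightarrow\bigoplus_{\alpha\in\Pi}\ind_{M_\alpha}(\fq_\alpha)\longrightarrow0,
\end{equation}
where $\fq_\alpha$ is two-dimensional, with the same semisimplification as $E^0_{M_\alpha}(\chi*s_\alpha)$. Moreover,
\begin{equation}\label{new}
S_M^i(\chi)\cong E_M^i(\chi)\Big/\sum_{L\subsetneq M}\fil_LE_M^i(\chi)
\end{equation}
unless $i=d$ and $|\Pi_M|=1$.
\end{thm}

\begin{proof}
Since $E_M^0(\psi)=\fil_TE_M^0(\psi)$ is induced from $T$, we have $S_M^0(\psi)=0$ for $M\neq T$. So the terms with $v\neq1$ in Theorem \ref{main}(a) vanish, except for the terms $\ind_T(\chi*s_\alpha)$, $\alpha\in\Pi$, when $i=d$.

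For $\alpha\in\Pi$, let $Y_\alpha$ be the complement of $S^i_{M_\alpha}(\chi)$ in $E^i_{M_\alpha}(\chi)$. It contains $\fil_TE^i_{M_\alpha}(\chi)$; call the quotient $\fq_\alpha$. By Theorem \ref{main}(a) for $M_\alpha$, this quotient is zero if $i<d$, and is as stated if $i=d$. Using Proposition \ref{inflation}, define
$$\prin^i(\chi):=\fil_TE^i(\chi)+\sum_{\alpha\in\Pi}\ind_{M_\alpha}(Y_\alpha)\subset E^i(\chi),$$
and note that $\fil_TE^i(\chi)\cong\ind_T(\chi)^{\oplus h_i}$. For simple roots $\beta\neq\alpha$, a class inflated from $B_{M_\beta,n}$ restricts on $B_{M_\alpha,n}$ to a class inflated from $T_1$. So the sum of the spaces $\fil_{M_\alpha}/\fil_T$ is direct. This gives the description of $\prin^i(\chi)$.

Proposition \ref{inflation} also embeds each $\ind_M(S_M^i(\chi))$ in $E^i(\chi)$. The triples of its composition factors have first entry $M$, while those of $\prin^i(\chi)$ have first entry $T$. By the uniqueness in (H3), the sum in the theorem is direct. By Theorem \ref{main}(a) it has the dimension of $E^i(\chi)$.

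For \eqref{new} we may assume $M=G\neq T$. Outside the excluded case, $\sum_{L\neq G}\fil_LE^i(\chi)$ contains every summand other than $S_G^i(\chi)$. It has no supersingular factor, so it is the complement of $S_G^i(\chi)$.
\end{proof}

\subsection{The supersingular part}
For $w\in W_0$ and a character $\xi$ of $T_0/T_1$, let $\Xi(w,\xi)$ be the class of the character of $\cH_\aff$ attached by (H2) to
$$\zeta=\xi^w,\qquad J=\{\ba\in\Pi_\zeta:w(\alpha)\in\Phi^+\}.$$
In each irreducible component, the gradients of the simple affine roots satisfy a linear relation with positive coefficients. Their images under $w$ therefore take both signs, and so $\Xi(w,\xi)$ is supersingular. We extend $\Xi(w,-)$ additively to representations of $T_0/T_1$.

\begin{propn}\label{charformula}
For all $\chi$ and $i$, the class of $S_G^i(\chi)$ in the Grothendieck group of $\cH_\aff$-modules is
$$\sum_M(-1)^{|\Pi\smallsetminus\Pi_M|}\sum_{v\in W_0^M}\ \sum_{w\in W_0}\Xi\Big(w,\ (\chi*v)\otimes\rH^{\,i-d\ell(v)}(B_{M,\wh w})\Big).$$
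\end{propn}

\begin{proof}
Let $\zeta$ be a character of $T_0/T_1$, and let $J\subset\Pi_\zeta$ be a subset whose reflections generate a finite group $W_J$. For a module $\fm$, let $\fm^\zeta$ be the summand on which each $\T_t$ acts by $\zeta(t)^{-1}$. On it the operators $1+\T_{\wh s_\ba}$, $\ba\in J$, are idempotents satisfying the braid relations. Their product along the longest element of $W_J$ is an idempotent whose image is the common kernel of the $\T_{\wh s_\ba}$. Hence the dimension $r_{\zeta,J}(\fm)$ of this kernel is additive in $\fm$.

On the character $(\zeta',J')$, the function $r_{\zeta,J}$ is $1$ if $\zeta=\zeta'$ and $J\subset J'$, and is $0$ otherwise. So these functions separate integral combinations of supersingular characters. By (H2), Proposition \ref{deform} and \eqref{delta}, it remains to prove that
$$r_{\zeta,J}\big(\fil_ME^j(\psi)\big)=\sum_{w}r_{\zeta,J}\big(\Xi(w,\psi\otimes\rH^j(B_{M,\wh w}))\big).$$

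The group $W_J$ embeds in $W_0$. Each coset $wW_J$ contains exactly one $w$ with $w(\alpha)\in\Phi^+$ for all $\ba\in J$; call it distinguished. The group generated by the $\wh s_\ba$, $\ba\in J$, meets $T$ in the group generated by the $\alpha^\vee(-1)$, on which $\zeta$ is trivial. So $\phi(\wh wx)$ makes sense for $x\in W_J$ and $\phi$ in the $\zeta$-part.

By Lemma \ref{kernel} and induction on the length of $x$, such a $\phi$ lies in the common kernel if and only if $\phi(\wh wx)=\res\phi(\wh w)$ for all distinguished $w$ and all $x\in W_J$. Restriction preserves inflated classes and $T_0$-weights, and $W_J$ fixes $\zeta$. Hence the values $\phi(\wh w)$ at the distinguished $w$ may be chosen freely in the $\xi$-eigenspace of $\psi\otimes\rH^j(B_{M,\wh w})$, where $\xi^w=\zeta$. The right-hand side is the sum of the dimensions of these eigenspaces.
\end{proof}

\section{Principal series in degree one}\label{degreeone}

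\textbf{From now on we assume that $p\geq5$, or that $p=3$ and $\Phi$ is simply laced.} The constants in \eqref{comm} are then units.

\subsection{Combinatorial preliminaries}
For $n\in\cN$, let $\Psi_n$ be the set of affine roots which have positive gradient and are positive on $n\cC$. The group $B_n$ is generated by $T_1$ and the $U_\bb$ with $\bb\in\Psi_n$. Call $\bb\in\Psi_n$ \emph{decomposable} if it has the form $\bg+1$ or $\bg+\bd$ with $\bg,\bd\in\Psi_n$.

\begin{lemma}\label{abel}
Let $n\in\cN$ have image $w$. Then
$$B_n^{\mathrm{ab}}\cong T_1\times\prod_{\bb\in\Psi_n\text{ indecomposable}}U_\bb/U_{\bb+1}.$$
The set $\Psi_n$ has an indecomposable element of gradient $\beta$ if and only if $w\in\cW_\beta$, and this element is then unique.
\end{lemma}

\begin{proof}
Let $\bg,\bd\in\Psi_n$, and let $j\delta+k\gamma$ be a root with $j,k>0$. It has positive inner product with $\gamma$ or with $\delta$, and subtracting that root leaves a root. Hence $j\bd+k\bg$ is decomposable. Since $p$ is odd, we have $\beta(T_1)=1+\varpi\fo$, and so $[T_1,U_\bb]=U_{\bb+1}$. It follows from \eqref{comm} that the product of the $U_\bb$, with $\bb$ the smallest decomposable element of each gradient, is a normal subgroup. The quotient by it is the abelian group in the statement.

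Conversely, we show by descending induction on $\hgt(\beta)$ that $U_\bb\subset[B_n,B_n]$ for every decomposable $\bb$. We have just seen this for $\bb=\bg+1$. If $\bb=\bg+\bd$, then the commutator of $u_\bd(x)$ and $u_\bg(1)$ is the product of $u_\bb(c_{\delta,\gamma;1,1}x)$ with decomposable factors of greater height. As $c_{\delta,\gamma;1,1}$ is a unit, the claim follows.

For the last assertion we may translate by $T$ and assume $n=\wh w$. The only candidate of gradient $\beta$ is the smallest one, namely $(\beta,k_w(\beta))$. For every decomposition $\beta=\gamma+\delta$ we have
\begin{equation}\label{ineq}
k_w(\beta)\leq k_w(\gamma)+k_w(\delta)\leq k_w(\beta)+1.
\end{equation}
The candidate is decomposable exactly when the left inequality is an equality for some positive $\gamma,\delta$.
\end{proof}

Thus \eqref{Wbeta} is the set called $\cW'_\beta$ in \cite{Koz1}, where this description was obtained for $\mathrm{GL}_n$. Recall that the quantum Bruhat graph \cite{BFP} has an edge $x\to xs_\beta$ when $\ell(xs_\beta)-\ell(x)$ equals $1$ or $1-\langle2\rho,\beta^\vee\rangle$.

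\begin{lemma}\label{qbg}
Let $\beta\in\Phi^+$ be long in its irreducible component (all roots of a simply laced component being long). Then $w\in\cW_\beta$ if and only if $w^{-1}\to w^{-1}s_\beta$ is an edge.
\end{lemma}

\begin{proof}
We have $|\langle\gamma,\beta^\vee\rangle|\leq1$ for $\gamma\neq\pm\beta$. So the positive roots made negative by $s_\beta$ are $\beta$ and the members of the pairs $\{\gamma,\delta\}\subset\Phi^+$ with sum $\beta$, and for these $s_\beta(\gamma)=-\delta$. If there are $a$ such pairs, then $\langle2\rho,\beta^\vee\rangle=2+2a$. From $\ell(w^{-1})=\sum_{\gamma>0}k_w(\gamma)$ and $\ell(w^{-1}s_\beta)=\sum_{\gamma>0}k_w(s_\beta\gamma)$ we get
$$\ell(w^{-1}s_\beta)-\ell(w^{-1})-1+k_w(\beta)\langle2\rho,\beta^\vee\rangle=2\sum_{\{\gamma,\delta\}}\big(1+k_w(\beta)-k_w(\gamma)-k_w(\delta)\big).$$
The left side vanishes exactly for edges. By \eqref{ineq}, the right side vanishes exactly for $w\in\cW_\beta$.
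\end{proof}

\subsection{Hecke action on a basis}
Let $\bb\in\Psi_n$ be indecomposable and $0\leq r<f$. Let $\eta_{\bb,r}:B_n\to C$ be the homomorphism which sends $u_\bb(y)$ to $\overline y^{\,p^r}$ and kills the other factors in Lemma \ref{abel}. Put $\eta(n,\beta,r):=[n,\eta_{\bb,r}]$. The elements $\eta(\wh w,\beta,r)$, for $\beta\in\Phi^+$ and $w\in\cW_\beta$, form a basis of a vector space complement to $\fil_TE^1(\chi)$. Those with $\beta\in\Phi_M$ span $\fil_M$ modulo $\fil_T$.

Let $\overline\beta(t)$ be the reduction of $\varpi^{-\val(\beta(t))}\beta(t)$. Let $\vartheta_\beta(t):=\overline{\varpi^{-1}(\beta(t)-1)}$ for $t\in T_1$, and view $\vartheta_\beta$ as a homomorphism on each $B_n$. Finally, put $\iota(\delta,k):=1$ if $\chi(\delta^\vee(y))=\overline y^{\,k}$ for all $y\in\fo^\times$, and $\iota(\delta,k):=0$ otherwise.

\begin{lemma}\label{action}
Let $n\in\cN$ have image $w\in\cW_\beta$, let $\ba\in\Pi_\aff$, and put $s:=\wh s_\ba$. Put $\bd:=-n(\ba)$, and define $\nu\in\fo^\times$ by $nu_{-\ba}(y)n^{-1}=u_\bd(\nu y)$.
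\begin{enumerate}[(a)]
\item For $t\in T$ and $\omega\in\widetilde\Omega$,
$$\eta(tn,\beta,r)=\chi(t)^{-1}\overline\beta(t)^{p^r}\eta(n,\beta,r),\qquad\eta(n,\beta,r)\cdot\T_\omega=\eta(n\omega,\beta,r).$$
\item If $w(\alpha)\in\Phi^+\smallsetminus\{\beta\}$, then $\eta(n,\beta,r)\cdot\T_s=\eta(ns,\beta,r)$. If $w(\alpha)=\beta$, then $\eta(n,\beta,r)\cdot\T_s=0$.
\item If $\delta=-w(\alpha)\in\Phi^+\smallsetminus\{\beta\}$, then
$$\eta(n,\beta,r)\cdot\T_s=-\sum_{\substack{j\geq0\\ \beta-j\delta\in\Phi^+}}\iota\big(\delta,p^r(\langle\beta,\delta^\vee\rangle-j)\big)\,c_j\,(-\overline\nu)^{jp^r}\,\eta(n,\beta-j\delta,r),$$
where $c_0:=1$ and $c_j:=c_{\delta,\beta-j\delta;j,1}$ for $j>0$.
\item If $w(\alpha)=-\beta$, then
$$\eta(n,\beta,r)\cdot\T_s=-\iota(\beta,2p^r)\,\eta(n,\beta,r)-\iota(\beta,p^r)\,\overline\nu^{\,p^r}[n,\vartheta_\beta^{p^r}]+\begin{cases}\eta(ns,\beta,r)&\text{if }F=\qp,\\0&\text{otherwise.}\end{cases}$$
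\end{enumerate}
All the elements on the right-hand sides are defined.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemmas \ref{model} and \ref{Ts}. For (b), note that $\Psi_{ns}=\Psi_n\smallsetminus\{n(\ba)\}$, and that $n(\ba)=\bb$ if $w(\alpha)=\beta$.

Suppose $\delta\in\Phi^+$, and write $\eta:=\eta_{\bb,r}$. We claim that for $x\in\fo$,
\begin{equation}\label{conj}
u_\bd(x)_*\eta=\begin{cases}\sum_jc_j(-\overline x)^{jp^r}\eta_{\bb-j\bd,r}&\text{if }\delta\neq\beta,\\ \eta+\overline x^{\,p^r}\vartheta_\beta^{p^r}&\text{if }\delta=\beta,\end{cases}
\end{equation}
with $j$ as in (c). We evaluate on generators of $B_n$. For $t\in T_1$, use $u_\bd(-x)tu_\bd(x)=tu_\bd(x(1-\delta(t)^{-1}))$. The root subgroup of $\delta$ commutes with $u_\bd(x)$.

Let $\bg\in\Psi_n$ with $\gamma\neq\delta$. By \eqref{comm}, the conjugate $u_\bd(-x)u_\bg(y)u_\bd(x)$ is the product of $u_\bg(y)$ and the elements $u_{j\bd+k\bg}(c_{\delta,\gamma;j,k}(-x)^jy^k)$. At most one of these factors has gradient $\beta$, so the value of $\eta$ is a constant multiple of $\overline y^{\,kp^r}$ for a single $k$. This value is additive in $y$. If $k\in\{2,3\}$, then $p\geq5$, and comparing $y=1$ with $y=2$ shows that the constant is zero. Hence only $\bg=\bb-j\bd$ contributes. This affine root lies in $\Psi_n$ whenever $\beta-j\delta\in\Phi^+$, because $-\bd$ is positive on $n\cC$. It is indecomposable, because the homomorphism $u_\bd(1)_*\eta$ is nonzero on $U_{\bb-j\bd}$. This proves \eqref{conj}.

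By Lemma \ref{Ts}, the function $[n,\eta]\cdot\T_s$ is supported on $BnI_1\cup BnsI_1$. Its value at $n$ is
$$\sum_{y\in k_F^\times}\chi(\delta^\vee([y]))\,y^{-p^r\langle\beta,\delta^\vee\rangle}\,u_\bd(\nu[y])_*\eta.$$
Insert \eqref{conj} and use $\sum_y\chi(\delta^\vee([y]))y^{-k}=-\iota(\delta,k)$. This gives the terms of (c) and (d) supported on $BnI_1$.

The value at $ns$ is $\cores\eta$, a homomorphism on $B_{ns}=U_\bd B_n$. Its restriction to $B_n$ is $\sum_{x\in k_F}u_\bd([x])_*\eta$. This vanishes, since the powers $x^{jp^r}$ occurring in \eqref{conj} have $0\leq j<q-1$. On the abelian group $U_\bd$ the transfer is the $q$-th power map, so $(\cores\eta)(u_\bd(y))=\eta(u_\bd(qy))$. This is zero unless $\delta=\beta$ and $\val(q)=1$, that is, $F=\qp$. In that case $\bb=\bd+1$ and $\cores\eta=\eta_{\bd,r}$.
\end{proof}

The terms with $j>0$ in (c) vanish in the graded module for the height filtration, where the action was computed in \cite[\S4.4]{Koz1}.

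\begin{thm}\label{degone}
Let $\chi$ be arbitrary.
\begin{enumerate}[(a)]
\item We have $E^1(\chi)\cong\prin^1(\chi)\oplus\bigoplus_M\ind_M(S_M^1(\chi))$. Here $M$ runs over the Levi subgroups with $\Phi_M$ irreducible, omitting those with $|\Pi_M|=1$ if $F=\qp$.
\item For these $M$, the supersingular module $S_M^1(\chi)$ has the basis
$$\{\eta(\wh w,\beta,r):\ \beta\in\Phi^+,\ M_\beta=M,\ w\in\cW_\beta\cap W_{M,0},\ 0\leq r<f\}.$$
The action of $\cH_M$ is given by Lemma \ref{action} for the group $M$, after deleting the terms $[n,\vartheta_\beta^{p^r}]$ and the terms $\eta(n,\gamma,r)$ with $M_\gamma\neq M$.
\item If $F\neq\qp$, then $\prin^1(\chi)\cong\ind_T(\chi)^{\oplus h_1}$. If $F=\qp$, then $\fq_\alpha=E^1_{M_\alpha}(\chi)/\fil_T$, and the sequence \eqref{prseq} is nonsplit if and only if $\chi\circ\alpha^\vee=\varepsilon$ for some $\alpha\in\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}
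Apply Theorem \ref{low} with $i=1$. For $M\neq T$, the quotient \eqref{new} has the basis listed in (b). This basis is empty if $\Phi_M$ is reducible. If $F=\qp$, then $E^1_{M_\alpha}(\chi)/\fil_T$ has dimension $2$. It therefore equals $\fq_\alpha$, and $S^1_{M_\alpha}(\chi)=0$. Only the splitting criterion remains.

Let $F=\qp$. The pullback of \eqref{prseq} to the summand indexed by $\alpha$ is induced from the corresponding sequence for $M_\alpha$. Since induction is fully faithful, we may assume $\Phi^+=\{\beta\}$. Write $\eta(n):=\eta(n,\beta,0)$ and $\vartheta(n):=[n,\vartheta_\beta]$. If $\iota(\beta,1)=0$, the $\eta(n)$ span a submodule by Lemma \ref{action}, and the sequence splits.

Suppose $\iota(\beta,1)=1$, and put $\mu:=\chi(\beta^\vee(p))$. Then $\chi\circ\beta^\vee=\varepsilon$ if and only if $\mu=1$. Lemmas \ref{Ts} and \ref{action} give
\begin{align*}
\eta(n)\cdot\T_s&=0,&\vartheta(n)\cdot\T_s&=\vartheta(ns)&&\text{if }w(\alpha)=\beta,\\
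\eta(n)\cdot\T_s&=\eta(ns)-\overline\nu\,\vartheta(n),&\vartheta(n)\cdot\T_s&=0&&\text{if }w(\alpha)=-\beta.
\end{align*}
The formulas for $\vartheta(n)$ hold for every homomorphism $T_1\to C$ in place of $\vartheta_\beta$.

Assume $\mu\neq1$. Let $\sigma_n:=\wh s_\bb$, where $\bb$ is the smallest element of $\Psi_n$, and put
$$\eta'(n):=\eta(n)+\frac{\mu}{1-\mu}\,\vartheta(\sigma_nn).$$
We have $\sigma_{n\omega}=\sigma_n$. We also have $\sigma_{tn}=\beta^\vee(a)^{-1}t\sigma_nt^{-1}$, where $a$ is the unit part of $\beta(t)$. So the $\eta'(n)$ satisfy Lemma \ref{action}(a), and they span a complement to $\fil_T$. If $w(\alpha)=\beta$, then $\eta'(n)\cdot\T_s=0$. If $w(\alpha)=-\beta$, then $nsn^{-1}=\varphi_\bd\left(\begin{smallmatrix}0&-\nu\\ \nu^{-1}&0\end{smallmatrix}\right)$, $\sigma_{ns}=\wh s_\bd$ and $\sigma_n=\beta^\vee(p)\sigma_{ns}$. Hence
$$\vartheta(\sigma_{ns}ns)=\overline\nu\,\vartheta(n),\qquad\vartheta(\sigma_nns)=\mu^{-1}\overline\nu\,\vartheta(n),$$
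which yields $\eta'(n)\cdot\T_s=\eta'(ns)$. The complement is therefore a submodule.

Assume $\mu=1$. Put $s_1:=\wh s_{(\beta,0)}$, $s_0:=\wh s_{(-\beta,1)}$ and $h:=\T_{s_1}\T_{s_0}$. Since $s_1^2=\beta^\vee(-1)$ and $s_1s_0=\beta^\vee(p)$, the formulas above give
$$\eta(s_1)\cdot\T_{s_1}=-\eta(1)+\vartheta(s_1),\qquad\eta(1)\cdot\T_{s_0}=-\eta(s_1)-\vartheta(1).$$
It follows that
$$\eta(s_1)\cdot h=\eta(s_1)+2\vartheta(1),\qquad\vartheta(1)\cdot h=\vartheta(1),\qquad\eta(1)\cdot h=\vartheta(s_1)\cdot h=0.$$
So $h^2-h$ kills $\fil_T$ and $E^1(\chi)/\fil_T$, but does not kill $E^1(\chi)$. The sequence is nonsplit.
\end{proof}

\begin{rmk}
If $\alpha:T\to\qp^\times$ is surjective, as it is for $\mathrm{GL}_n$, then the condition $\chi\circ\alpha^\vee=\varepsilon$ is equivalent to the condition $\chi=\chi^{s_\alpha}\overline\alpha$ of \cite{Koz1}. For $\mathrm{SL}_2$ it is strictly stronger.
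\end{rmk}

\subsection{The height filtration}
Let $M$ be as in Theorem \ref{degone}(a). The basis vectors with $\hgt(\beta)\leq a$ span a submodule $\fil_a$ of $S_M^1(\chi)$. The associated graded module is $\bigoplus_{\beta,r}\fn_{\beta,r}$, where $\fn_{\beta,r}$ is spanned by the images of the $\eta(\wh w,\beta,r)$. Each $\fn_{\beta,r}$ is supersingular, of dimension $|\cW_\beta\cap W_{M,0}|$. Let $e\in\{1,2,3\}$ be the ratio of the squared lengths of the long and short roots of $M$.

\begin{propn}\label{height}\hfill
\begin{enumerate}[(a)]
\item We have $S_M^1(\chi)\cong\bigoplus_{\beta,r}\fn_{\beta,r}$ if $\Phi_M$ is of type $A$. The same holds if $\iota(\delta,kp^r)=0$ for all $\delta\in\Phi_M$, all $r$ and all integers $k$ with $|k|<e$.
\item Let $G$ be $\mathrm{Sp}_4(F)$ or $G_2(F)$, with short simple root $\delta$. Suppose that $\iota(\delta,1)=1$ in the first case, and that $\iota(\delta,0)=1$ in the second. Then the height filtration on $S_G^1(\chi)$ does not split.
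\end{enumerate}
\end{propn}

\begin{proof}
(a) The action preserves $r$, and in type $A$ only one $\beta$ occurs. In general, a term with $j\geq1$ in Lemma \ref{action}(c) has $\langle\beta,\delta^\vee\rangle\leq e$ and $\langle\beta,\delta^\vee\rangle-2j\geq-e$. Hence $|\langle\beta,\delta^\vee\rangle-j|<e$, and the hypothesis makes the term vanish.

(b) Let $\gamma$ be the long simple root, and put $\beta':=\gamma+\delta$ and $\beta:=\gamma+2\delta$. These are the only roots of heights $2$ and $3$. The hypothesis says that $\iota(\delta,k)=1$ for $k=\langle\beta,\delta^\vee\rangle-1=\langle\beta',\delta^\vee\rangle+1$. Let $w_\circ=-1$ be the longest element, which lies in $\cW_\beta\cap\cW_{\beta'}$. Put $n:=\wh w_\circ$ and $s:=\wh s_{(\delta,0)}$. By Lemma \ref{action}(c), in $S_G^1(\chi)$ we have
$$\eta(n,\beta,0)\cdot\T_s\in C^\times\eta(n,\beta',0),\qquad\eta(n,\beta',0)\cdot\T_s=0.$$
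Moreover $w_\circ s_\delta\notin\cW_{\beta'}$ by \eqref{Wbeta}. Hence the coefficient of $\eta(n,\beta',0)$ vanishes on all of $\fil_2\cdot\T_s$. So the image of $\eta(n,\beta,0)$ in $\fil_3/\fil_2$ is killed by $\T_s$, while none of its lifts to $\fil_3$ is.
\end{proof}

For the remaining pairs $(M,\chi)$, Theorem \ref{degone} still gives $S_M^1(\chi)$ explicitly, but we do not decide whether its height filtration splits.

\begin{thebibliography}{Koz21}

\bibitem[Abe1]{Abe1} N. Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. 749 (2019), 1--64.

\bibitem[Abe2]{Abe2} N. Abe, \emph{Parabolic inductions for pro-$p$-Iwahori Hecke algebras}, Adv. Math. 355 (2019); arXiv:1612.01312.

\bibitem[Abe3]{Abe3} N. Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, J. Inst. Math. Jussieu 22 (2023); arXiv:1705.00728.

\bibitem[BB05]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

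\bibitem[BFP99]{BFP} F. Brenti, S. Fomin and A. Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999), 419--441.

\bibitem[BP12]{BP} C. Breuil and V. Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $\mathrm{GL}_2$}, Mem. Amer. Math. Soc. 216 (2012).

\bibitem[Eme10]{Eme} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups II. Derived functors}, Ast\'erisque 331 (2010), 403--459.

\bibitem[Hau16]{Hau1} J. Hauseux, \emph{Extensions entre s\'eries principales $p$-adiques et modulo $p$ de $G(F)$}, J. Inst. Math. Jussieu 15 (2016); arXiv:1307.1818.

\bibitem[Hau18]{Hau2} J. Hauseux, \emph{Parabolic induction and extensions}, Algebra Number Theory 12 (2018); arXiv:1607.02031.

\bibitem[Hey23]{Hey} C. Heyer, \emph{The geometrical lemma for smooth representations in natural characteristic}, arXiv:2303.14721.

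\bibitem[Koz19]{Koz1} K. Kozio\l, \emph{The first pro-$p$-Iwahori cohomology of mod-$p$ principal series for $p$-adic $\mathrm{GL}_n$}, Trans. Amer. Math. Soc. 372 (2019), 1237--1288.

\bibitem[Koz21]{Koz2} K. Kozio\l, \emph{Functorial properties of pro-$p$-Iwahori cohomology}, J. Lond. Math. Soc. 104 (2021); arXiv:2008.01757.

\bibitem[Laz65]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[Oll14]{Oll} R. Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory 8 (2014), 1071--1111.

\bibitem[OS19]{OS} R. Ollivier and P. Schneider, \emph{The modular pro-$p$ Iwahori--Hecke Ext-algebra}, in Representations of reductive groups, Amer. Math. Soc., 2019; arXiv:1808.09503.

\bibitem[OV18]{OV} R. Ollivier and M.-F. Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. 24 (2018), 3973--4039.

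\bibitem[Sch15]{Sch} P. Schneider, \emph{Smooth representations and Hecke modules in characteristic $p$}, Pacific J. Math. 279 (2015), 447--464.

\bibitem[Ser97]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Vig15]{Vig5} M.-F. Vign\'eras, \emph{The pro-$p$ Iwahori Hecke algebra of a reductive $p$-adic group, V (parabolic induction)}, Pacific J. Math. 279 (2015), 499--529.

\bibitem[Vig16]{Vig1} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016), 693--753.

\bibitem[Vig17]{Vig3} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III (spherical Hecke algebras and supersingular modules)}, J. Inst. Math. Jussieu 16 (2017), 571--608.

\end{thebibliography}

\end{document}
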